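\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conditionA}{A\kern-1mm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\RR{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\QQ{\mathbb{Q}}
\def\EE{\mathbb{E}}
\def\ve{\varepsilon}
\def\sF{\mathscr{F}}
\def\sG{\mathscr{G}}
\def\sH{\mathscr{H}}
\def\sO{\mathscr{O}}
\def\cE{\mathcal{E}}
\def\cS{\mathcal{S}}
\def\bx{\mathbf{x}}
\def\bv{\mathbf{v}}
\def\Tr{\operatorname{Tr}}
\def\TV{d_{\mathrm{TV}}}

\begin{document}

\title[Multi-scale stochastic Navier--Stokes equations]{Optimal convergence orders for multi-scale stochastic Navier--Stokes equations}
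\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stochastic Navier--Stokes equations in a bounded domain, with no-slip boundary condition and arbitrary viscosity, coupled in both directions to a fast stochastic reaction-diffusion equation. In dimension two, for non-degenerate noise, we prove that the averaging principle holds with the optimal weak order $1$, uniformly in time, and that the invariant measures converge with order $1$. In dimension three, when the coupling acts in the range of the noise, we prove that the whole set of Leray--Hopf martingale solutions converges to that of the averaged equation, in total variation on path space, at rate $(\ve|\log\ve|)^{1/4}$. For limits of Galerkin approximations the order is $1/2$, which is optimal. No uniqueness or regularity of the three-dimensional solutions is assumed. In both dimensions a change of measure replaces the usual stability estimates.
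\end{abstract}

\maketitle

\section{Introduction}

A fluid is often driven by a field which evolves much faster than the flow and which the flow influences in return. Such a model has a slow component $X^\ve$ and a fast component $Y^\ve$, where $\ve$ is the ratio of the two time scales. The averaging principle replaces $X^\ve$ by the solution $\bar X$ of a closed equation, whose coefficients are averaged over the equilibrium of the fast motion. To use the closed equation in place of the system, one needs to know the size of the error.

For stochastic differential equations the principle goes back to Khasminskii \cite{K}, and for stochastic partial differential equations (SPDEs) to Cerrai and Freidlin \cite{CF}. When the coefficients are smooth and globally Lipschitz and the noise is regular enough, the error has strong order $1/2$ and weak order $1$; see Br\'ehier \cite{B1,B2} and Ge, Sun and Xie \cite{GSX}. Weak estimates which are uniform in time were obtained in \cite{CDGOS} for finite-dimensional systems that are strongly exponentially stable.

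Gao and Sun \cite{GS} asked whether the optimal orders can be reached for SPDEs with a highly nonlinear term. Improving on \cite{DSXZ}, they did so on bounded time intervals for the one-dimensional Burgers equation. That equation is a simplified model of the Navier--Stokes system, so the natural question is:

\medskip
\centerline{\textbf{What is the order of averaging for the Navier--Stokes equations?}}
\medskip

Let $D\subset\RR^d$, $d\in\{2,3\}$, be a bounded connected domain with smooth boundary, and let $\nu>0$ be arbitrary. We study the system
\begin{equation}\label{NS}
\left\{\begin{aligned}
&dX^\ve_t=\big[\nu\Delta X^\ve_t-(X^\ve_t\cdot\nabla)X^\ve_t-\nabla p_t+F(X^\ve_t,Y^\ve_t)\big]dt+\sqrt{Q_1}\,dW^1_t,\\
&dY^\ve_t=\frac1\ve\big[\Delta Y^\ve_t+G(X^\ve_t,Y^\ve_t)\big]dt+\frac1{\sqrt\ve}\sqrt{Q_2}\,dW^2_t,\\
&\nabla\cdot X^\ve_t=0,\qquad X^\ve_t|_{\partial D}=0,\qquad Y^\ve_t|_{\partial D}=0,\qquad (X^\ve_0,Y^\ve_0)=(x,y),
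\end{aligned}\right.
\end{equation}
where $W^1$ and $W^2$ are independent cylindrical Wiener processes.

For $d=2$, convergence for systems of this type was proved on the torus by Li, Sun, Xie and Zhao \cite{LSXZ}, and in a locally monotone framework by Liu, R\"ockner, Sun and Xie \cite{LRSX}. These results give no order. For $d=3$, related two-scale systems have been treated by compactness, which gives convergence along subsequences; see \cite{DP,LT}.

The method of \cite{GS} does not extend to \eqref{NS}. For the Burgers equation, two solutions separate at a rate which is subquadratic in the $H^1$ norm, so exponential moments absorb the Gronwall factor. In a two-dimensional domain with no-slip boundary the available rate is quadratic, and at small viscosity the exponential moments are too weak. In dimension three there is no stability estimate for weak solutions.

We prove two theorems.
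\begin{itemize}
\item For $d=2$, smooth pointwise couplings and non-degenerate $Q_1$,
\[
\sup_{t\geq0}\big|\EE\phi(X^\ve_t)-\EE\phi(\bar X_t)\big|\leq C\ve
\]
for every test function $\phi$ with two bounded derivatives (Theorem \ref{T1}). The order is optimal. There is no condition on the Reynolds number, so the averaged flow need not be stable.
\item For $d=3$ and couplings with values in the range of $\sqrt{Q_1}$, \emph{every} Leray--Hopf solution of \eqref{NS} is within $C(\ve|\log\ve|)^{1/4}$, in total variation, of a Leray--Hopf solution of the averaged equation. For limits of Galerkin approximations the bound is $C\sqrt\ve$, which is optimal. Conversely, every Leray--Hopf solution of the averaged equation is approximated with order $1/2$ (Theorem \ref{T2}).
\end{itemize}

In dimension two we steer the slow component towards the averaged solution by a feedback on a random number of modes, and we remove the feedback by Girsanov's theorem. This costs $\sqrt\ve$. The main point is that the cost cancels to first order once we condition on the slow noise. As a result, no derivative of the solution of a Kolmogorov equation has to be estimated. Feedback couplings come from the ergodic theory of SPDEs \cite{EMS,KS,HMS,BKS} and rest on the estimate of Foias and Prodi \cite{FP}. A time-dependent number of determining modes appears in \cite{CDK}.

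In dimension three we keep the trajectory and change only its probability. The cost is determined by how well the fast component can be predicted from the slow one. A weak solution can reveal extra information about the fast component only near its singular times, and Leray's estimate shows that these times are rare. For finite-dimensional diffusions, averaging in total variation was studied by Kleptsina, Liptser and Serebrovski \cite{KLS}, entropy bounds were given in \cite{HNS}, and filtering was used to obtain rates in \cite{AB}.

Section 2 contains the notation, the assumptions and the results. Section 3 gives the a priori estimates. The two theorems are proved in Sections 4 and 5, and the Appendix treats the Galerkin approximation. Positive constants $c,C$ may vary between occurrences and never depend on $\ve$, which is always taken in $(0,1/2]$.

\section{Main results}

\subsection{Notations}
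We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$; on $\RR^k$, $|\cdot|$ is the Euclidean norm. Let $H$ and $V$ be the closures in $L^2$ and $H^1$ of the smooth, compactly supported, divergence-free vector fields on $D$. Let $\Pi$ be the orthogonal projection onto $H$. The Stokes operator $A=-\Pi\Delta$ has an orthonormal basis of eigenvectors $e_k$ with eigenvalues $0<\lambda_1\leq\lambda_2\leq\cdots$. We put $\|u\|_s=|A^{s/2}u|$, and we denote by $\pi_\Lambda$ the projection onto the span of $\{e_k:\lambda_k\leq\Lambda\}$. The fast component takes values in $K=L^2(D;\RR^{d'})$, $d'\geq1$, and $\lambda^D$ is the first Dirichlet eigenvalue of $-\Delta$. The space $C^2_b(H)$ consists of the $C^2$ functions whose first and second derivatives are bounded.

Put $b(u,v,w)=\langle B(u,v),w\rangle=\int_D(u\cdot\nabla)v\cdot w$ and $B(u)=B(u,u)$. Then $b(u,v,w)=-b(u,w,v)$ on $V$. For $d=2$ we use the classical inequalities
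\begin{equation}\label{Sob}
\|u\|_{L^4}\leq C\|u\|_{1/2}\leq C|u|^{\frac12}\|u\|_1^{\frac12},\qquad
\|\nabla u\|_{L^4}\leq C|u|^{\frac14}\|u\|_2^{\frac34},\qquad
\|u\|_{L^\infty}\leq C|u|^{\frac12}\|u\|_2^{\frac12}.
\end{equation}
With this notation, \eqref{NS} becomes
\begin{equation}\label{sys}
\left\{\begin{aligned}
&dX^\ve_t=\big[-\nu AX^\ve_t-B(X^\ve_t)+F(X^\ve_t,Y^\ve_t)\big]dt+\sqrt{Q_1}\,dW^1_t,&&X^\ve_0=x,\\
&dY^\ve_t=\ve^{-1}\big[\Delta Y^\ve_t+G(X^\ve_t,Y^\ve_t)\big]dt+\ve^{-1/2}\sqrt{Q_2}\,dW^2_t,&&Y^\ve_0=y.
\end{aligned}\right.
\end{equation}
Here $(W^1,W^2)$ is a cylindrical Wiener process on $H\times K$ with respect to a complete filtration $(\sF_t)$, and $Q_1,Q_2$ are non-negative self-adjoint operators on $H$ and $K$.

We put $I_n=[n,n+1]$. For a random variable $\xi$ in a normed space and a number $a>0$, we write
\[
\xi=O(a)\quad\text{if}\quad(\EE\|\xi\|^p)^{1/p}\leq C_p\,a\ \text{ for every }p\geq1,
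\]
where $C_p$ does not depend on $\ve$ or on any time parameter or summation index.

\subsection{Assumptions}
The first two conditions are in force throughout.

\begin{conditionA}
The map $F:H\times K\to H$ is bounded and Lipschitz. Moreover $G(x,y)(\xi)=g(x(\xi),y(\xi))$, where
\[
|g(a_1,a_2)-g(a_1',a_2')|\leq C|a_1-a_1'|+L_G|a_2-a_2'|,\qquad|g(a_1,0)|\leq C,\qquad 2\gamma:=\lambda^D-L_G>0.
\]
\end{conditionA}

\begin{conditionA}
$\sum_k\lambda_k\langle Q_1e_k,e_k\rangle<\infty$ and $\Tr Q_2<\infty$.
\end{conditionA}

The next two conditions are used only for $d=2$.

\begin{conditionA}
$F(x,y)=\Pi f(x(\cdot),y(\cdot))$ with $f$ bounded. The functions $f$ and $g$ are of class $C^3$, with bounded derivatives of orders $1$, $2$ and $3$.
\end{conditionA}

\begin{conditionA}
The operator $Q_1$ is injective, and there is $\kappa>0$ such that every $u\in\mathscr D(A^{\kappa/2})$ lies in the range of $\sqrt{Q_1}$ and satisfies $|Q_1^{-1/2}u|\leq C\|u\|_\kappa$.
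\end{conditionA}

The last condition is used only for $d=3$.

\begin{conditionA}
$F=\sqrt{Q_1}\,\Phi$, where $\Phi:H\times K\to H$ is bounded and Lipschitz.
\end{conditionA}

\begin{remark}
The inequality $\gamma>0$ and the first part of \textbf{A2} are also assumed in \cite{GS}. For $d=2$, the choice $Q_1=A^{-\kappa}$ with $\kappa>2$ satisfies \textbf{A2} and \textbf{A4}. For $d=3$ one may take $Q_1=A^{-\kappa}$ with $\kappa>5/2$ and the filtered force $F=A^{-\kappa/2}\Pi f(x,y)$, with $f$ bounded and Lipschitz. Condition \textbf{A5} also holds if $Q_1$ has finite rank and $F$ takes values in its range. Some such condition is needed for total variation: if $Q_1e_j=0$, then $\langle F(X^\ve_t,Y^\ve_t),e_j\rangle$ can be read off from the path of $X^\ve$.
\end{remark}

\subsection{Main results}
Let $\mu^x$ be the unique invariant measure of the frozen equation
\begin{equation}\label{frozen}
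dY^{x,y}_r=\big[\Delta Y^{x,y}_r+G(x,Y^{x,y}_r)\big]dr+\sqrt{Q_2}\,dW^2_r,\qquad Y^{x,y}_0=y,
\end{equation}
and put $\bar F(x)=\int F(x,y)\mu^x(dy)$. The averaged equation is
\begin{equation}\label{av}
d\bar X_t=\big[-\nu A\bar X_t-B(\bar X_t)+\bar F(\bar X_t)\big]dt+\sqrt{Q_1}\,dW^1_t,\qquad\bar X_0=x.
\end{equation}
For $d=2$, the classical theory applies pathwise after the stochastic convolutions are subtracted (see \cite{T,KS}). Thus \eqref{sys} and \eqref{av} have unique solutions, and the velocity lies in $C([s,T];V)\cap L^2(s,T;\mathscr D(A))$ whenever it is in $V$ at time $s$.

\begin{theorem}[\textbf{Weak convergence, uniformly in time}]\label{T1}
Let $d=2$ and assume \textbf{A1}--\textbf{A4}. For every $(x,y)\in V\times K$ and $\phi\in C^2_b(H)$ there is $C>0$ such that
\begin{equation}\label{weak}
\sup_{t\geq0}\big|\EE\phi(X^\ve_t)-\EE\phi(\bar X_t)\big|\leq C\ve.
\end{equation}
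Equation \eqref{av} has a unique invariant probability measure $\bar{\mathfrak m}$. If $\phi$ is also bounded, then every invariant probability measure $\mathfrak m^\ve$ of \eqref{sys} satisfies
\begin{equation}\label{inv}
\Big|\int\phi(x)\,\mathfrak m^\ve(dx,dy)-\int\phi\,d\bar{\mathfrak m}\Big|\leq C\ve.
\end{equation}
\end{theorem}

\begin{remark}
The order in \eqref{weak} is optimal whenever $F(x,y)\neq\bar F(x)$. Indeed, take $\phi=\langle\cdot,e_j\rangle$ with $\beta:=\langle F(x,y)-\bar F(x),e_j\rangle\neq0$. For $t\leq\eta\ve$, with $\eta$ and $\ve$ small, $X^\ve_t$ and $\bar X_t$ are close to $x$ and $Y^\ve_t$ is close to $y$ in mean square. On this interval the time derivative of the error is therefore within $|\beta|/2$ of $\beta$, and the error at time $\eta\ve$ is at least $\eta|\beta|\ve/2$.
\end{remark}

The same estimates give the strong order $1/2$ for small moments, without \textbf{A4}. We do not know whether it holds for all moments.

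\begin{proposition}[\textbf{Strong convergence}]\label{P1}
Let $d=2$ and assume \textbf{A1}--\textbf{A3}. There is $p_0=p_0(D,\nu,Q_1)>0$ such that, for $0<p<p_0$, $T>0$ and $(x,y)\in V\times K$,
\[
\EE\sup_{t\leq T}|X^\ve_t-\bar X_t|^p\leq C\ve^{p/2}.
\]
\end{proposition}

We now turn to $d=3$ and fix $T>0$.

\begin{definition}\label{LH}
A \emph{Leray--Hopf solution} of \eqref{sys} consists of a filtered probability space, a Wiener process $(W^1,W^2)$ and adapted processes $(X,Y)$ with the following properties. The process $Y$ is the mild solution of the fast equation. The paths of $X$ are weakly continuous in $H$ and lie in $L^2(0,T;V)$. With $\zeta_t=\int_0^tF(X_r,Y_r)dr+\sqrt{Q_1}W^1_t$, we have in $V'$
\begin{equation}\label{LH1}
X_t=x-\int_0^t\big[\nu AX_r+B(X_r)\big]dr+\zeta_t.
\end{equation}
Finally, for $s=0$ and for almost every $s\in(0,T)$, almost surely for all $t\in[s,T]$,
\begin{equation}\label{LH2}
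|X_t|^2+2\nu\int_s^t\|X_r\|_1^2dr\leq|X_s|^2+2\int_s^t\langle X_r,d\zeta_r\rangle+(t-s)\Tr Q_1.
\end{equation}
Leray--Hopf solutions of \eqref{av} are defined in the same way, with $\bar F(X_r)$ in place of $F(X_r,Y_r)$.
\end{definition}

Under \textbf{A5}, we associate with a Leray--Hopf solution of \eqref{sys} the processes
\begin{equation}\label{ZL}
Z_t=W^1_t+\int_0^t\Phi_r\,dr,\qquad L_t=\exp\Big(\int_0^t\langle\Phi_r,dW^1_r\rangle+\frac12\int_0^t|\Phi_r|^2dr\Big),
\end{equation}
where $\Phi_r=\Phi(X_r,Y_r)$. Then $\zeta=\sqrt{Q_1}Z$, and $(Z,W^2)$ is a cylindrical Wiener process under $\QQ:=L_T^{-1}\PP$. We call the solution \emph{admissible} if $(X,Z)$ and $W^2$ are independent under $\QQ$. This says that the fluid feels the fast noise only through the force acting on it. All limits of Galerkin approximations are admissible (Proposition \ref{Gal}).

Let $\TV(X,X')=\sup_E|\PP(X\in E)-\PP'(X'\in E)|$, where $E$ runs over the Borel subsets of $C([0,T];V')$.

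\begin{theorem}[\textbf{Convergence in dimension three}]\label{T2}
Let $d=3$, assume \textbf{A1}, \textbf{A2} and \textbf{A5}, and let $(x,y)\in H\times K$. There is $C>0$, independent of the solutions, such that the following statements hold.
\begin{enumerate}
\item For every Leray--Hopf solution $X^\ve$ of \eqref{sys} there is a Leray--Hopf solution $\bar X$ of \eqref{av} with $\TV(X^\ve,\bar X)\leq C(\ve|\log\ve|)^{1/4}$.
\item If $X^\ve$ is admissible, this solution satisfies $\TV(X^\ve,\bar X)\leq C\sqrt\ve$.
\item For every Leray--Hopf solution $\bar X$ of \eqref{av} there is an admissible Leray--Hopf solution $X^\ve$ of \eqref{sys} with $\TV(X^\ve,\bar X)\leq C\sqrt\ve$.
\item Suppose that $\Phi$ and $G$ do not depend on the slow variable, and that $F$ is not almost everywhere constant for the invariant measure of \eqref{frozen}. Then there is $c>0$ such that $\TV(X^\ve,\bar X)\geq c\sqrt\ve$ for all small $\ve$ and all Leray--Hopf solutions $X^\ve$ and $\bar X$.
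\end{enumerate}
\end{theorem}

\begin{remark}
By (1) and (3), the two sets of solution laws converge in Hausdorff distance. In particular, if \eqref{av} has several solutions, all of them arise as limits. The solution $\bar X$ in (1) may depend on $\ve$. We do not know whether the exponent $1/4$ can be improved, or whether weak order $1$ holds in dimension three.
\end{remark}

\section{The a priori estimates}

\subsection{The a priori estimates of the fast component}
Let $\bx:[s,t]\to L^2(D;\RR^d)$ be a bounded measurable path. We denote by $Y^\bx_{s,t}(y)$ the solution at time $t$ of the fast equation with $X^\ve$ replaced by $\bx$, started from $y$ at time $s$. Since the noise is additive, it is defined pathwise for all $\bx$ and $y$ at once.

\begin{lemma}\label{Lfast}
There are random variables $\rho_{s,t}=O(1)$, depending only on the increments of $W^2$ on $[s,t]$, such that for all $\bx,\bx',y,y'$,
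\begin{align}
|Y^\bx_{s,t}(y)|&\leq e^{-\gamma(t-s)/\ve}|y|+\rho_{s,t},\label{Y1}\\
|Y^\bx_{s,t}(y)-Y^{\bx'}_{s,t}(y')|^2&\leq e^{-2\gamma(t-s)/\ve}|y-y'|^2+\frac C\ve\int_s^te^{-2\gamma(t-r)/\ve}\|\bx_r-\bx'_r\|_{L^{3/2}}^2dr.\label{Y2}
\end{align}
\end{lemma}

\begin{proof}
The process $z_t=\ve^{-1/2}\int_s^te^{(t-r)\Delta/\ve}\sqrt{Q_2}\,dW^2_r$ is $O(1)$. By \textbf{A1}, $\eta_t=Y^\bx_{s,t}(y)-z_t$ satisfies $\frac\ve2\frac d{dt}|\eta|^2\leq-2\gamma|\eta|^2+C(1+|z|)|\eta|$, which gives \eqref{Y1}. If $\eta$ is instead the difference in \eqref{Y2}, then $H^1_0\subset L^3$ gives
\[
\frac\ve2\frac d{dt}|\eta|^2\leq-|\nabla\eta|^2+L_G|\eta|^2+C\|\bx-\bx'\|_{L^{3/2}}\|\eta\|_{L^3}\leq-\gamma|\eta|^2+C\|\bx-\bx'\|_{L^{3/2}}^2.\qedhere
\]
\end{proof}

It follows that $\mu^x$ exists and is unique, that its moments are bounded uniformly in $x$, and that $\bar F$ is bounded and Lipschitz. We denote the Lipschitz constant by $L_{\bar F}$ and put
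\[
U_r(x,y)=\EE F(x,Y^{x,y}_r)-\bar F(x).
\]

\begin{lemma}\label{Lreg}
Let $d=2$ and assume \textbf{A3}.

(1) Let $r\geq0$, $0\leq t-s\leq\ve$ and $y\in K$. For continuous paths $\bx:[s,t]\to H$ put $\Psi(\bx)=U_r(\bx_t,Y^\bx_{s,t}(y))$. Then, with $\Theta=Ce^{-\gamma r}(1+|y|+\rho_{s,t})$,
\begin{gather*}
|\Psi(\bx)|\leq\Theta,\qquad|\Psi(\bx+\bv)-\Psi(\bx)|\leq\Theta\sup_{[s,t]}|\bv|,\\
|\Psi(\bx+\bv)+\Psi(\bx-\bv)-2\Psi(\bx)|\leq\Theta\sup_{[s,t]}\|\bv\|_{L^4}^2.
\end{gather*}

(2) For each $x\in H$ there is a linear operator $D\bar F(x)$ on $H$, of norm at most $L_{\bar F}$, such that $|\bar F(x+w)-\bar F(x)-D\bar F(x)w|\leq C\|w\|_{L^4}^2$.
\end{lemma}

\begin{proof}
After rescaling and shifting time, we may take $\ve=1$ and $t=0$. Suppose that
\begin{equation}\label{lin}
\partial_r\eta=\Delta\eta+M\eta+q\quad\text{for }r>r_0,
\end{equation}
where $M(r,\xi)$ is a matrix of norm at most $L_G$. By Duhamel's formula and the positivity of the heat kernel, the evolution is dominated pointwise by $e^{r(\Delta+L_G)}$. Since $d=2$,
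\begin{equation}\label{Linf}
\|\eta_r\|_{L^\infty}\leq\chi(r-r_0)|\eta_{r_0}|+\int_{r_0}^r\chi(r-r')|q_{r'}|dr',\qquad\chi(r)=C(1+r^{-1/2})e^{-2\gamma r}.
\end{equation}

(1) Extend $\bx$ and $\bv$ to positive times by their values at $0$, and let $\alpha\in[-1,1]$. Let $Y$ solve the fast equation with slow path $\bx+\alpha\bv$, started from $y$ at time $s$. Let $Y'$ solve it with the constant slow path $\bx_0+\alpha\bv_0$, started from $0$ at time $-m$. On $[s,0]$ we drive $Y$ by the given noise. We drive $Y'$, and also $Y$ after time $0$, by one independent Wiener process, with expectation $\EE'$. By \eqref{Y2},
\begin{equation}\label{rep}
\Psi(\bx+\alpha\bv)=\lim_{m\to\infty}\EE'\,\Pi\big[f(\bx_0+\alpha\bv_0,Y_r)-f(\bx_0+\alpha\bv_0,Y'_r)\big].
\end{equation}
The right side makes sense for fields which are not divergence-free. By truncation and \eqref{Y2}, we may therefore assume that $\bv$ is bounded pointwise. Then $Y-Y|_{\alpha=0}$ solves a fixed point problem in $L^\infty$ with a $C^2$ nonlinearity, so it is $C^2$ in $\alpha$. The same holds for $Y'$.

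Put $N_0=1$, $N_1=\sup|\bv|$ and $N_2=\sup\|\bv\|_{L^4}^2$, so that $N_1^2\leq CN_2$. The derivatives $\partial_\alpha Y$ and $\partial_\alpha^2Y$ solve \eqref{lin} with zero initial value and $M=\partial_2g$. Their sources are $\partial_1g\,\bv$ and $D^2g\,[(\bv,\partial_\alpha Y)^{\otimes2}]$ respectively. The same is true for $Y'$, so \eqref{Linf} gives
\begin{equation}\label{der}
\|\partial_\alpha^jY\|_{L^\infty}+\|\partial_\alpha^jY'\|_{L^\infty}\leq CN_j,\qquad j=1,2.
\end{equation}

For $r>0$ put $E_j(r)=\|\partial_\alpha^j(Y_r-Y'_r)\|_{L^\infty}/N_j$. We subtract the equations and use \eqref{der} and \textbf{A3}. This shows that $\partial_\alpha^j(Y-Y')$, $j=0,1,2$, solves an equation of the form \eqref{lin} on $(0,\infty)$, with $|q_r|\leq CN_j\sum_{i<j}E_i(r)$. Its initial value has $L^2$ norm at most $CN_j\rho$, where $\rho=1+|Y_0|+|Y'_0|$. Three applications of \eqref{Linf} give
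\[
E_j\leq C\rho\,(\chi+\chi*\chi+\chi*\chi*\chi),\qquad\text{so}\qquad E_j(r)\leq C\rho e^{-\gamma r}\quad\text{for }r\geq1.
\]
By the chain rule and \eqref{der}, the $j$-th derivative in $\alpha$ of the bracket in \eqref{rep} has $L^2$ norm at most
\[
CN_j\min\Big(1,\sum_{i\leq j}E_i(r)\Big)\leq CN_j\,\rho\,e^{-\gamma r}.
\]
By \eqref{Y1}, $\EE'\rho\leq C(1+|y|+\rho_{s,t})$ uniformly in $\alpha$ and $m$. Taylor's formula in $\alpha$ now gives the three bounds.

(2) Put $\bar F_m(x)=\EE F(x,Y^{x,0}_m)$. By \eqref{der}, the derivative $D\bar F_m(x)w$, which is linear in $w$, is bounded by $C|w|$, and the Taylor remainder is bounded by $C\|w\|_{L^4}^2$. Hence, for every $\alpha>0$,
\[
|D\bar F_m(x)w-D\bar F_{m'}(x)w|\leq2\alpha^{-1}\sup|\bar F_m-\bar F_{m'}|+C\alpha\|w\|_{L^4}^2.
\]
Since $\bar F_m\to\bar F$ uniformly, $D\bar F_m(x)$ converges strongly, and its limit has the required properties.
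\end{proof}

\subsection{The a priori estimates of the slow component in dimension two}
We need polynomial moments of $\|X_t\|_1$. For the no-slip condition, the bounds in \cite{KV,KUZ} are logarithmic, so we give a proof. It propagates a Sobolev norm whose order is inversely proportional to the size of the solution. A similar choice of a H\"older exponent is made for the critical SQG equation in \cite{CTV}.

\begin{lemma}\label{Lmom}
Let $d=2$. Let $X$ solve $dX=[-\nu AX-B(X)+F_t]dt+\sqrt{Q_1}dW^1$, $X_0=x$, where $F_t$ is progressively measurable and $|F_t|\leq\sup|F|$. Put $\delta=\nu\lambda_1/(1+4\|Q_1\|)$.

(1) For a suitable $C$, the process
\[
N_t=\exp\Big(\delta|X_t|^2+\delta\nu\int_0^t\|X_s\|_1^2ds-Ct\Big)
\]
is a supermartingale, and $\EE e^{\delta|X_t|^2}\leq e^{-t}e^{\delta|x|^2}+C$.

(2) If $x\in V$, then uniformly in $n\geq0$,
\begin{equation}\label{H1}
\sup_{t\in I_n}\|X_t\|_1^2+\int_{I_n}\|X_t\|_2^2dt=O(1).
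\end{equation}
For $n\geq1+\delta|x|^2$ the constants do not depend on $x$.
\end{lemma}

\begin{proof}
(1) By It\^o's formula, $d|X|^2+\frac32\nu\|X\|_1^2dt\leq Cdt+dM$, where the martingale $M$ satisfies $\delta\,d\langle M\rangle\leq\nu\|X\|_1^2dt$. Hence the drift of $e^{\delta|X|^2}$ is at most $(C-\delta\nu\|X\|_1^2)e^{\delta|X|^2}$, which in turn is at most $C'-e^{\delta|X|^2}$. Both claims follow.

(2) Let $n\geq1$ and $J=[n-1,n+1]$. Let $z$ solve $dz=(-\nu Az+F_t)dt+\sqrt{Q_1}dW^1$ on $J$, starting from zero. Put $v=X-z$ and
\[
R=2+\sup_J\big(|X|+\|z\|_1\big)+\Big(\int_J\|X\|_1^2\Big)^{1/2}+\Big(\int_J\|z\|_2^2\Big)^{1/2}.
\]
By \textbf{A2}, $z$ is the sum of a bounded and a Gaussian element of $C(J;V)\cap L^2(J;\mathscr D(A))$. Fernique's theorem, part (1) and the maximal inequality for supermartingales give
\begin{equation}\label{tail}
\PP(R>a)\leq C\big(1+e^{-n+\delta|x|^2}\big)e^{-ca^2}.
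\end{equation}
There is a random time $t_1\in[n-1,n]$ with $\|v_{t_1}\|_1\leq R$. For $n=0$ we take $J=[0,1]$ and $t_1=0$, and we add $\|x\|_1$ to $R$. From now on we argue pathwise on $[t_1,n+1]$, where $\partial_tv+\nu Av+B(X)=0$ and $|v|\leq CR$.

We first show that for $0<s\leq1/8$, with $C$ independent of $s$,
\begin{equation}\label{comm}
|b(v,v,A^sv)|\leq Cs\,|v|\,\|v\|_{1+s}^2.
\end{equation}
Let $v\neq0$ and $\lambda=\|v\|_1^2/|v|^2$. Since $|q^s-1|\leq8s(q^{1/4}+q^{-1/4})$ for $q>0$, the spectral theorem gives
\[
\|(A^s-\lambda^s)v\|_{1/2}\leq8s\lambda^s\big(\lambda^{-1/4}\|v\|_1+\lambda^{1/4}|v|\big)=16s\lambda^s|v|^{1/2}\|v\|_1^{1/2}.
\]
Because $b(v,v,v)=0$, it follows from \eqref{Sob} that
\[
|b(v,v,A^sv)|=|b(v,v,(A^s-\lambda^s)v)|\leq Cs\,|v|\,\lambda^s\|v\|_1^2.
\]
By interpolation $\lambda^s\|v\|_1^2\leq\|v\|_{1+s}^2$, and \eqref{comm} follows.

Take $s=c/R$, with $c\leq1/4$ so small that the right side of \eqref{comm} is at most $\frac\nu2\|v\|_{1+s}^2$. The remaining part of $b(X,X,A^sv)$ satisfies
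\[
|b(X,z,A^sv)|+|b(z,v,A^sv)|\leq CR(R+\|v\|_1)\|v\|_{3/4}\leq CR^{5/4}(R+\|v\|_1)\|v\|_1^{3/4},
\]
which is at most $\frac\nu2\|v\|_{1+s}^2+CR^{10}$. Testing the equation with $A^sv$, we get $\frac d{dt}\|v\|_s^2\leq CR^{10}$. Hence $\|v\|_s\leq CR^5$.

Next, $\|v\|_{1/2}\leq\|v\|_s^{1-\theta}\|v\|_2^\theta$ with $\theta=\frac{1/2-s}{2-s}\leq\frac{1-s}4$. By \eqref{Sob},
\[
|B(X)|\leq\|X\|_{L^4}\|\nabla v\|_{L^4}+\|X\|_{L^\infty}\|z\|_1\leq CR^6\big[(1+\|v\|_2)^{1-s/4}+\|z\|_2\big].
\]
Testing the equation with $Av$ and using Young's inequality, we obtain
\[
\frac d{dt}\|v\|_1^2+\frac\nu2\|v\|_2^2\leq(CR^{12})^{4/s}+CR^{12}\|z\|_2^2.
\]
Thus the left side of \eqref{H1} is at most $\exp(CR\log R)$. By \eqref{tail}, this has bounded moments of all orders.
\end{proof}

\subsection{The a priori estimates of the slow component in dimension three}
The next lemma gives Leray--Hopf solutions half a derivative in time in the norm of $L^{3/2}$. This is the reason for using that norm in \eqref{Y2}.

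\begin{lemma}\label{Ltime}
Let $d=3$. Every Leray--Hopf solution of \eqref{sys} satisfies, for $0<\tau\leq T$,
\[
\EE\int_0^T(1+|X_t|^2)\|X_t\|_1^2dt\leq C,\qquad\EE\int_\tau^T\|X_t-X_{t-\tau}\|_{L^{3/2}}^2dt\leq C\tau.
\]
\end{lemma}

\begin{proof}
By \eqref{LH2} with $s=0$ and the Burkholder--Davis--Gundy inequality, $\sup|X|^2+\int_0^T\|X\|_1^2=O(1)$. This gives the first bound.

The projection $\Pi$ is bounded on $L^3$ \cite{FM}. In $L^3$ the Stokes semigroup is bounded and analytic, and the domain of $A^{1/2}$ embeds in $W^{1,3}$ \cite{G1,G2}. Hence $\|\nabla e^{-\tau A}\Pi\varphi\|_{L^3}\leq C\tau^{-1/2}\|\varphi\|_{L^3}$. By duality,
\[
\|e^{-\tau A}B(u)\|_{L^{3/2}}\leq C\tau^{-1/2}\|u\|_{L^3}^2\leq C\tau^{-1/2}|u|\,\|u\|_1.
\]
Also $|e^{-\tau A}Au|\leq\tau^{-1/2}\|u\|_1$ and $|u-e^{-\tau A}u|\leq\tau^{1/2}\|u\|_1$. We split $u=X_t-X_{t-\tau}$ as $(u-e^{-\tau A}u)+e^{-\tau A}u$ and use \eqref{LH1} in the second term. This gives
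\[
\|u\|_{L^{3/2}}^2\leq C\tau\big(\|X_t\|_1^2+\|X_{t-\tau}\|_1^2\big)+C\int_{t-\tau}^t(1+|X_r|^2)\|X_r\|_1^2dr+C|\zeta_t-\zeta_{t-\tau}|^2.
\]
It remains to take expectations and integrate in $t$.
\end{proof}

\section{The proof of convergence in dimension two}

In this section $d=2$ and \textbf{A3} holds. We put $\sH_t=\sF_t\vee\sigma(W^1)$, and we denote by $P_t$ the semigroup of \eqref{av}. By \eqref{Sob} there is $C_1=C_1(D,\nu)$ such that, for $u,u'\in V$ and $\Lambda\geq0$,
\begin{equation}\label{FP}
\nu\|u\|_1^2+\nu\Lambda|\pi_\Lambda u|^2-|b(u,u',u)|\geq\frac\nu2\|u\|_1^2+\Big(\frac{\nu\Lambda}4-C_1\|u'\|_1^2\Big)|u|^2.
\end{equation}

\subsection{Idea of the proof}
We add the feedback $-\nu\Lambda_t\pi_{\Lambda_t}w_t$ to the slow equation, where $w$ is the difference from $\bar X$ and $\Lambda_t$ is a multiple of $1+\|\bar X_t\|_1^2$. By \eqref{FP}, the equation for $w$ is then contractive along every path, so $w=O(\sqrt\ve)$. Lemma \ref{Lmom} makes the cost of the feedback integrable. If $\cE$ is the Girsanov density which removes the feedback, the key estimate is
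\[
\EE[\cE_tw_t\,|\,\sH_0]=O(\ve).
\]
It holds because the leading part of $w$ is centered given the slow noise. Exponential mixing of $\bar X$ then prevents the errors from accumulating in time.

\subsection{The decomposition of the fluctuation}
For $\varphi:I_n\to H$ put
\[
[\varphi]=\sup_{n\leq s<t\leq n+1}(t-s)^{-1/3}\Big|\int_s^t\varphi_r\,dr\Big|.
\]

\begin{lemma}\label{Ldec}
Let $X$ be adapted, with $dX=a_tdt+\sqrt{Q_1}dW^1$ on $I_n$ and $\|a\|_{L^2(I_n;H)}=O(1)$. Let $Y$ be an adapted solution of the fast equation with slow path $X$, with $Y_n=O(1)$. Then on $I_n$,
\[
F(X_t,Y_t)-\bar F(X_t)=m_t+l_t+q_t,
\]
where $m_t=O(1)$, $\EE[m_t|\sH_n]=0$, and
\[
[m]=O(\sqrt\ve),\qquad[l]=O(\ve),\qquad\|q\|_{L^1(I_n;H)}=O(\ve),\qquad\|q\|_{L^2(I_n;H)}=O(\sqrt\ve).
\]
\end{lemma}

\begin{proof}
We may take $n=0$. For $t\in[0,1]$ put $t_k=(t-k\ve)^+$ and $\xi_k=U_{(t-t_k)/\ve}(X_{t_k},Y_{t_k})$. Then
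\[
F(X_t,Y_t)-\bar F(X_t)=U_{t/\ve}(X_0,Y_0)+\sum_{0\leq k<t/\ve}(\xi_k-\xi_{k+1}).
\]
Let $\Psi_k$ be the functional of Lemma \ref{Lreg} on $[t_{k+1},t_k]$, with $r=k$ and $y=Y_{t_{k+1}}$. Its constant is $\Theta^k_t=O(e^{-\gamma k})$, and $\xi_k=\Psi_k(X)$. Let $\bx$ be the constant path $X_{t_{k+1}}$, and let $\bv=\sqrt{Q_1}(W^1_\cdot-W^1_{t_{k+1}})$. By \textbf{A2}, $\sup\|\bv\|_1=O(\sqrt\ve)$. We write $\xi_k-\xi_{k+1}=m^k_t+l^k_t+q^k_t$, where
\begin{gather*}
m^k_t=\Psi_k(\bx)-\xi_{k+1},\qquad l^k_t=\tfrac12\big[\Psi_k(\bx+\bv)-\Psi_k(\bx-\bv)\big],\\
q^k_t=\Psi_k(X)-\Psi_k(\bx+\bv)+\tfrac12\big[\Psi_k(\bx+\bv)+\Psi_k(\bx-\bv)-2\Psi_k(\bx)\big].
\end{gather*}
These terms are set to zero for $k\geq t/\ve$. Put $m=\sum_km^k$, $l=\sum_kl^k$ and $q_t=U_{t/\ve}(X_0,Y_0)+\sum_kq^k_t$.

The variables $m^k_t=O(e^{-\gamma k})$ and $l^k_t=O(e^{-\gamma k}\sqrt\ve)$ are $\sF_{t_k}$-measurable. The increments of $W^2$ after $t_{k+1}$ are independent of $\sH_{t_{k+1}}$, so the Markov property of \eqref{frozen} gives $\EE[m^k_t|\sH_{t_{k+1}}]=0$. Since $l^k_t$ is odd in $\bv$, we also have $\EE[l^k_t|\sF_{t_{k+1}}]=0$. Thus, for fixed $k$ and $\tau$, the sequences $(m^k_{\tau+j\ve})_j$ and $(l^k_{\tau+j\ve})_j$ are martingale differences. We apply Burkholder's inequality in $j$, integrate over $\tau\in[0,\ve)$ and sum over $k$. For $t-s\geq\ve$ this gives
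\[
\int_s^tm_r\,dr=O\big(\sqrt{\ve(t-s)}\big),\qquad\int_s^tl_r\,dr=O\big(\ve\sqrt{t-s}\big).
\]
For $t-s<\ve$ the same bounds follow from Minkowski's inequality. Kolmogorov's criterion now gives the bounds on $[m]$ and $[l]$.

Finally, put $a^k_t=\int_{t_{k+1}}^{t_k}|a_r|dr$. By Lemma \ref{Lreg}, $|q^k_t|\leq\Theta^k_ta^k_t+O(e^{-\gamma k}\ve)$. As a function of $t$, $a^k$ satisfies $\|a^k\|_{L^2}\leq\ve\|a\|_{L^2}$ and $\|a^k\|_{L^\infty}\leq\sqrt\ve\|a\|_{L^2}$. Moreover $|U_{t/\ve}(X_0,Y_0)|\leq Ce^{-\gamma t/\ve}(1+|Y_0|)$. H\"older's inequality gives both bounds on $q$.
\end{proof}

Put $S\varphi(t)=\int_0^te^{-\nu(t-s)A}\varphi_sds$. If $\varphi$ is supported in $I_n$ and $t\in I_n$, then
\[
S\varphi(t)=e^{-\nu(t-n)A}\int_n^t\varphi_r\,dr+\int_n^t\nu Ae^{-\nu(t-s)A}\Big(\int_s^t\varphi_r\,dr\Big)ds.
\]
Together with $\|A^\beta e^{-tA}\|\leq C_\beta t^{-\beta}$, this gives for all $t\geq n$
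\begin{equation}\label{conv}
\|S\varphi(t)\|_{1/2}\leq Ce^{-\nu\lambda_1(t-n)}\min\big([\varphi],\|\varphi\|_{L^2}\big),\qquad|S\varphi(t)|\leq\|\varphi\|_{L^1}.
\end{equation}

\subsection{The exponential mixing of the averaged equation}
The next lemma is known for the Navier--Stokes equations themselves \cite{KS,BKS}. We follow \cite{BKS} to check that the drift $\bar F$ does no harm.

\begin{lemma}\label{Lmix}
Assume \textbf{A4}. For every Lipschitz function $\phi$ on $H$,
\[
|P_t\phi(x)-P_t\phi(x')|\leq Ce^{-ct}(1+|x|+|x'|).
\]
\end{lemma}

\begin{proof}
The function $\mathcal V(x)=|x|^2$ satisfies $P_t\mathcal V\leq e^{-\nu\lambda_1t}\mathcal V+C$. Let $\mathsf d:H\times H\to[0,1]$ be continuous and symmetric, and let it vanish exactly on the diagonal. Write $\mathsf d_t(x,x')$ for the infimum of $\EE\,\mathsf d$ over all couplings of $P_t(x,\cdot)$ and $P_t(x',\cdot)$. We use the weak Harris theorem \cite[Theorem 4.8]{HMS} in the following form. Suppose that
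\begin{itemize}
\item[(a)] for all large $t$, $\mathsf d_t\leq\mathsf d/2$ on the set $\{\mathsf d<1\}$;
\item[(b)] for each ball and all large $t$, the supremum of $\mathsf d_t$ over pairs in that ball is less than $1$.
\end{itemize}
Then some $P_{t_*}$ contracts by the factor $1/2$ the transport cost associated with $\tilde{\mathsf d}(x,x')=[\mathsf d(x,x')(1+\mathcal V(x)+\mathcal V(x'))]^{1/2}$.

Let $\alpha=\min(1,\delta\nu/C_1)$. With $M\geq1$ to be chosen, put
\[
\vartheta(x,x')=|x-x'|^\alpha e^{\delta|x|^2},\qquad\mathsf d(x,x')=1\wedge M\big[\vartheta(x,x')\wedge\vartheta(x',x)\big]^{1/2}.
\]
Since $|x-x'|\leq C\tilde{\mathsf d}(x,x')\leq C(1+|x|+|x'|)$, it suffices to check (a) and (b).

Assume that $|x|\leq|x'|$, and write $\vartheta=\vartheta(x,x')$. Let $X$ solve \eqref{av} from $x$. Let $X'$ solve \eqref{av} from $x'$ with the additional drift $\sqrt{Q_1}k_t:=-\nu\Lambda\pi_\Lambda(X'_t-X_t)$, where $\Lambda$ is a constant. By \eqref{FP},
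\[
|X'_t-X_t|\leq|x-x'|\exp\Big(C_1\int_0^t\|X_s\|_1^2ds+(L_{\bar F}-\nu\Lambda/4)t\Big).
\]
For large $\Lambda$ this gives $e^t\vartheta(X_t,X'_t)\leq|x-x'|^\alpha N_t$, where $N$ is the supermartingale of Lemma \ref{Lmom}. By \textbf{A4}, $|k_t|\leq C|X'_t-X_t|$. Hence, for $a>0$ and $\tau=\inf\{t:\int_0^t|k|^2\geq a^2\}$,
\[
\EE\,\mathsf d(X_t,X'_t)\leq Me^{-t/2}\vartheta^{1/2},\qquad\PP(\tau<\infty)\leq Ca^{-\alpha}\vartheta.
\]
Let $\cE=\exp(-\int_0^\tau\langle k,dW^1\rangle-\frac12\int_0^\tau|k|^2)$. By Girsanov's theorem, the image of $(1\wedge\cE)1_{\tau=\infty}\PP$ under $(X_t,X'_t)$ has marginals dominated by $P_t(x,\cdot)$ and $P_t(x',\cdot)$. It can therefore be completed to a coupling, and
\begin{equation}\label{coup}
\mathsf d_t(x,x')\leq1-\EE\big[(1\wedge\cE)1_{\tau=\infty}\big(1-\mathsf d(X_t,X'_t)\big)\big].
\end{equation}

If $\mathsf d(x,x')<1$, take $a=\vartheta^{1/2}\leq1$. Then $\EE|\cE-1|\leq2a$, and \eqref{coup} is at most $(C+Me^{-t/2})\vartheta^{1/2}$. This proves (a) with $M=1+4C$. For $x,x'$ in a ball, choose $a$ with $\PP(\tau<\infty)\leq1/4$. For large $t$ we have $\PP(\mathsf d(X_t,X'_t)>1/2)\leq1/4$. Also $\PP(\cE<c_a)\leq1/4$ for $c_a=e^{-a^2}/4$. So \eqref{coup} is at most $1-c_a/8$, which proves (b).
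\end{proof}

\subsection{The proof of Theorem \ref{T1}}
We first prove that, uniformly in $t_0\geq0$ and $0\leq T\leq\ve^{-1/2}$,
\begin{equation}\label{goal}
\big|\EE\phi(X^\ve_{t_0+T})-\EE P_T\phi(X^\ve_{t_0})\big|\leq C\ve.
\end{equation}
In Steps 1--4 we move the origin of time to $t_0$, and $\bar X$ denotes the solution of \eqref{av} started from the $\sF_0$-measurable value $X^\ve_0$. Lemma \ref{Lmom} applies to the process which follows $X^\ve$ until the new origin and $\bar X$ afterwards. So \eqref{H1} holds for both $X^\ve$ and $\bar X$, uniformly in $t_0$.

\medskip
\textbf{Step 1 (The controlled system).}
Put
\[
\Lambda_t=\frac4\nu\big(1+L_{\bar F}+C_1\|\bar X_t\|_1^2\big),\qquad\mathcal K_t=-\nu\Lambda_tQ_1^{-1/2}\pi_{\Lambda_t}.
\]
Both are $\sH_0$-measurable. By \textbf{A4} and \eqref{H1}, $\|\mathcal K_t\|\leq C\Lambda_t^{1+\kappa/2}=O(1)$. Let $(\tilde X,\tilde Y)$ solve \eqref{sys} from $(X^\ve_0,Y^\ve_0)$, with the drift $\sqrt{Q_1}k_t$ added to the slow equation, where
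\[
w=\tilde X-\bar X,\qquad k_t=1_{t\leq\tau}\mathcal K_tw_t,\qquad\tau=\inf\Big\{t:\int_0^t|\mathcal K_sw_s|^2ds\geq1\Big\}.
\]
The added term is affine in $\tilde X$ with locally bounded coefficients, so this system is solved pathwise, first up to $\tau$ and then after it. Put
\[
\cE_t=\exp\Big(-\int_0^t\langle k_s,dW^1_s\rangle-\frac12\int_0^t|k_s|^2ds\Big).
\]
Since $\int_0^\infty|k|^2\leq1$, we have $\cE_t^{\pm1}=O(1)$ for $0\leq t\leq\infty$. By Girsanov's theorem and uniqueness, the law of $\tilde X$ under $\cE_\infty\PP$ is the law of $X^\ve$. In particular
\begin{equation}\label{Gir}
\EE\phi(X^\ve_T)=\EE\big[\cE_T\phi(\tilde X_T)\big].
\end{equation}
By the Cauchy--Schwarz inequality, $\tilde X$ satisfies \eqref{H1} under $\PP$ as well. Since $|B(u)|\leq C\|u\|_1\|u\|_2$, the drift of $\tilde X$ is $O(1)$ in $L^2(I_n;H)$. So Lemma \ref{Ldec} applies on every $I_n$, and it decomposes $h_t:=F(\tilde X_t,\tilde Y_t)-\bar F(\tilde X_t)$ as $m_t+l_t+q_t$.

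\medskip
\textbf{Step 2 (The estimate of order $1/2$).}
Let $\theta=Sh$ and $v=w-\theta$. By Lemma \ref{Ldec} and \eqref{conv}, $\sup_{I_n}\|\theta\|_{1/2}=O(\sqrt\ve)$. For $t\leq\tau$,
\[
\partial_tv+\nu Av+\nu\Lambda_t\pi_{\Lambda_t}w+B(w,\bar X)+B(\tilde X,w)=\bar F(\tilde X)-\bar F(\bar X),\qquad v_0=0.
\]
We test with $v$ and use \eqref{FP}, the identity $b(\tilde X,v,v)=0$ and the bound
\[
|b(\theta,\bar X,v)|+|b(\tilde X,\theta,v)|\leq C\big(\|\bar X\|_1+\|\tilde X\|_1\big)\|\theta\|_{1/2}\|v\|_1.
\]
This gives
\begin{equation}\label{ven}
\frac d{dt}|v|^2+2|v|^2+\frac\nu2\|v\|_1^2\leq\Xi_t:=C\big(\Lambda_t^2+\|\tilde X_t\|_1^2\big)\|\theta_t\|_{1/2}^2,\qquad\Xi_t=O(\ve).
\end{equation}
Multiplying by $2|v|^2$, we also get $\frac d{dt}|v|^4+2|v|^4+\nu|v|^2\|v\|_1^2\leq\Xi^2$. We integrate both inequalities and use \eqref{Sob} to obtain
\begin{equation}\label{half}
1_{t\leq\tau}w_t=O(\sqrt\ve),\qquad1_{t\leq\tau}\int_0^te^{-2(t-s)}\|w_s\|_{L^4}^4ds=O(\ve^2).
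\end{equation}
Thus $k_t=O(\sqrt\ve)$ and $\int_0^T|k|^2=O(\sqrt\ve)$. By Markov's inequality, $\PP(\tau\leq T)\leq C_p\ve^p$ for every $p$. Since $w_t=O(1)$, and since $d\cE=-\cE\langle k,dW^1\rangle$, we conclude that for $s\leq t\leq T$,
\begin{equation}\label{stop}
1_{t>\tau}w_t=O(\ve),\qquad\cE_t-\cE_s=O\big(\sqrt{\ve(t-s)}\big).
\end{equation}

\medskip
\textbf{Step 3 (The first order cancels).}
Put
\[
\mathcal R_tu=B(\bar X_t,u)+B(u,\bar X_t)-D\bar F(\bar X_t)u+\nu\Lambda_t\pi_{\Lambda_t}u,
\]
and let $u=\cS\varphi$ be the solution of $\partial_tu+\nu Au+\mathcal R_tu=\varphi$, $u_0=0$. The linear operator $\cS$ is $\sH_0$-measurable. By \eqref{FP},
\begin{equation}\label{coer}
\frac d{dt}|u|^2+2|u|^2\leq C\|\varphi\|_{-1}^2.
\end{equation}
We have $\cS\varphi=S\varphi-\cS(\mathcal RS\varphi)$ and $\|\mathcal R_tu\|_{-1}\leq C(\Lambda_t+\|\bar X_t\|_2)|u|$. Let $\varphi$ be supported in $I_n$. We use this identity with \eqref{conv} on $I_n$, and \eqref{coer} after $I_n$. For $t\geq n$ this gives
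\begin{equation}\label{cS}
|\cS\varphi(t)|\leq C\Gamma_ne^{-(t-n)}\min\big([\varphi],\|\varphi\|_{L^1}\big),\qquad\Gamma_n^2=\int_{I_n}\big(\Lambda_s^2+\|\bar X_s\|_2^2\big)ds=O(1).
\end{equation}

On $[0,\tau]$ we have $w=\cS(h+e)$, where
\[
e=-B(w)+\bar F(\tilde X)-\bar F(\bar X)-D\bar F(\bar X)w.
\]
By Lemma \ref{Lreg}(2), $\|e\|_{-1}\leq C\|w\|_{L^4}^2$. So \eqref{half} and \eqref{coer} give $1_{t\leq\tau}\cS e(t)=O(\ve)$. By \eqref{cS} and Lemma \ref{Ldec}, $\cS(l+q)(t)=O(\ve)$. The event $\{\tau<t\}$ is negligible as in \eqref{stop}. Hence, for $t\leq T$,
\[
w_t=\sum_{0\leq n\leq t}w^n_t+O(\ve),\qquad w^n_t:=\cS(m1_{I_n})(t)=O\big(e^{-(t-n)}\sqrt\ve\big).
\]
By \eqref{coer}, the map $\varphi\mapsto\cS\varphi(t)$ is bounded from $L^2(0,t;H)$ to $H$ by a deterministic constant. It is $\sH_0$-measurable, so Lemma \ref{Ldec} gives $\EE[w^n_t|\sH_n]=0$. As $\cE_n$ is $\sH_n$-measurable,
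\[
\EE[\cE_tw^n_t|\sH_0]=\EE[(\cE_t-\cE_n)w^n_t|\sH_0]=O\big(\ve\sqrt{t-n}\,e^{-(t-n)}\big),
\]
where we used \eqref{stop}. We sum over $n$. Using \eqref{stop} again, and the fact that $\mathcal K_t$ is $\sH_0$-measurable, we obtain
\begin{equation}\label{key}
\EE[\cE_tw_t|\sH_0]=O(\ve),\qquad\EE[\cE_tk_t|\sH_0]=O(\ve),\qquad t\leq T.
\end{equation}

\medskip
\textbf{Step 4 (Proof of \eqref{goal}).}
By the martingale representation theorem,
\[
P_{T-t}\phi(\bar X_t)=P_T\phi(\bar X_0)+\int_0^t\langle\psi_s,dW^1_s\rangle,
\]
where $\psi_s$ is measurable with respect to $\sF_0\vee\sigma(W^1_r:r\leq s)\subset\sH_0$. By Lemma \ref{Lmix},
\[
\EE\int_0^t|\psi_s|^2ds\leq\operatorname{Var}P_{T-t}\phi(\bar X_t)\leq Ce^{-2c(T-t)}.
\]
Splitting $[0,T]$ into unit intervals, we get $\int_0^T(\EE|\psi_t|^2)^{1/2}dt\leq C$. By \eqref{Gir}, Taylor's formula and It\^o's isometry,
\begin{align*}
\EE\phi(X^\ve_T)-\EE\phi(\bar X_T)&=\EE\big[\cE_T\big(\phi(\tilde X_T)-\phi(\bar X_T)\big)\big]+\EE\big[(\cE_T-1)\phi(\bar X_T)\big]\\
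&=\EE\big\langle D\phi(\bar X_T),\EE[\cE_Tw_T|\sH_0]\big\rangle+O(\ve)-\int_0^T\EE\big\langle\psi_t,\EE[\cE_tk_t|\sH_0]\big\rangle dt.
\end{align*}
Now \eqref{key} gives \eqref{goal}.

\medskip
\textbf{Step 5 (Large times).}
We return to the original time variable. For $t\leq\ve^{-1/2}$, \eqref{weak} is \eqref{goal} with $t_0=0$. For larger $t$, take $T=\ve^{-1/2}$ and $t_0=t-T$. By Lemmas \ref{Lmix} and \ref{Lmom},
\[
\big|\EE P_T\phi(X^\ve_{t_0})-\EE P_T\phi(\bar X_{t_0})\big|\leq Ce^{-cT}\leq C\ve.
\]
Together with \eqref{goal}, this proves \eqref{weak}.

The semigroup $P_t$ is Feller. By \eqref{H1} and the Krylov--Bogoliubov argument it has an invariant measure $\bar{\mathfrak m}$. By Lemma \ref{Lmix} this measure is unique, and $P_t\phi(x)\to\bar{\mathfrak m}(\phi)$ for bounded Lipschitz $\phi$. For large $t_0$, the bounds from \eqref{Y1} and Lemma \ref{Lmom} used above do not depend on $(x,y)$. Hence
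\[
\limsup_{t\to\infty}\big|\EE\phi(X^\ve_t)-\bar{\mathfrak m}(\phi)\big|\leq C\ve,
\]
with $C$ independent of $(x,y)\in V\times K$. Every invariant measure $\mathfrak m^\ve$ is carried by $V\times K$, because $X^\ve\in L^2(0,1;V)$ almost surely. Integrating with respect to $\mathfrak m^\ve$ and using Fatou's lemma, we obtain \eqref{inv}.\qed

\subsection{The proof of Proposition \ref{P1}}
We repeat Step 2 with $t_0=0$ and without control, so that $\tilde X=X^\ve$. Using \eqref{FP} with $\Lambda=0$, we obtain in place of \eqref{ven}
\[
\frac d{dt}|v|^2\leq2\big(C_1\|\bar X\|_1^2+L_{\bar F}\big)|v|^2+\Xi.
\]
Hence $\exp(-C_1\int_0^T\|\bar X\|_1^2)\sup_{t\leq T}|X^\ve_t-\bar X_t|=O(\sqrt\ve)$, with constants depending on $T$. Lemma \ref{Lmom}(1) and H\"older's inequality give the claim with $p_0=\delta\nu/C_1$.\qed

\section{The proof of convergence in dimension three}

In this section $d=3$, \textbf{A5} holds, and constants may depend on $T$. Let $(X,Y)$ be a Leray--Hopf solution of \eqref{sys}, with $Z$, $L$ and $\QQ$ as in \eqref{ZL}. We may assume that $(\sF_t)$ is the completed filtration generated by $(X,Z,W^2)$, since $Y$ and $W^1$ are adapted to it. Let $(\sG_t)$ be the completed filtration generated by $(X,Z)$. Put
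\[
\bar\Phi(x)=\int\Phi(x,y)\mu^x(dy),\qquad h=\Phi-\bar\Phi,\qquad\hat h_t=\EE[h(X_t,Y_t)|\sG_t],
\]
where we take a progressively measurable version of $\hat h$.

\subsection{Reduction to a filtering problem}
Put $\bar W_t=Z_t-\int_0^t\bar\Phi(X_r)dr$. The innovation process
\[
\hat W_t=\bar W_t-\int_0^t\hat h_r\,dr=W^1_t+\int_0^t\big[h(X_r,Y_r)-\hat h_r\big]dr
\]
is a $(\sG_t)$-martingale. By L\'evy's theorem it is a cylindrical Wiener process. Define on $\sG_T$
\begin{equation}\label{Pbar}
\bar\PP=\exp\Big(-\int_0^T\langle\hat h_t,d\hat W_t\rangle-\frac12\int_0^T|\hat h_t|^2dt\Big)\PP.
\end{equation}
Since $h$ is bounded, $\bar W$ is a cylindrical $(\sG_t)$-Wiener process under $\bar\PP$. Moreover $\zeta_t=\int_0^t\bar F(X_r)dr+\sqrt{Q_1}\bar W_t$. The relations \eqref{LH1} and \eqref{LH2} involve only $X$ and $\zeta$. The stochastic integral in \eqref{LH2} is unchanged when we pass to the filtration $(\sG_t)$ and to an equivalent measure. Hence $X$, under $\bar\PP$, is a Leray--Hopf solution $\bar X$ of \eqref{av}. By Pinsker's inequality,
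\begin{equation}\label{Pin}
\TV(X,\bar X)^2\leq\frac12\,\EE\log\frac{d\PP}{d\bar\PP}=\frac14\int_0^T\EE|\hat h_t|^2dt.
\end{equation}

\subsection{The estimates of the filter}
For a path $\bx$ put
\[
\delta_{s,t}(\bx)^2=\frac1\ve\int_s^te^{-2\gamma(t-r)/\ve}\|\bx_t-\bx_r\|_{L^{3/2}}^2dr.
\]
By Lemma \ref{Ltime} and Fubini's theorem,
\begin{equation}\label{delta}
\int_0^T\EE\,\delta_{0,t}(X)^2dt\leq\frac C\ve\int_0^T\tau e^{-2\gamma\tau/\ve}d\tau\leq C\ve.
\end{equation}

\begin{lemma}\label{Lfil}
Let $0\leq s<t\leq T$, and let $\sO\subset\sF_t$ be a $\sigma$-field. Assume that for every $r\in[s,t]$, the increments of $W^2$ after $r$ are independent of $\sF_r\vee\sO$ under $\QQ$. Let $\bx$ be an $\sO$-measurable weakly continuous path in $H$, and put $\tilde Y_r=Y^\bx_{s,r}(Y_s)$. Then, under $\PP$,
\[
\big|\EE[h(\bx_t,\tilde Y_t)|\sO]\big|\leq C\delta_{s,t}(\bx)+O\big(\sqrt\ve+e^{-\gamma(t-s)/\ve}\big).
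\]
\end{lemma}

\begin{proof}
Let $\psi_r(y')$ be the average of $h(\bx_t,Y^\bx_{r,t}(y'))$ over the fast noise, with the path $\bx$ held fixed. By \eqref{Y2}, $\psi_r$ is Lipschitz with constant $Ce^{-\gamma(t-r)/\ve}$. By the independence assumption,
\[
M_r:=\psi_r(\tilde Y_r)=\EE_\QQ\big[h(\bx_t,\tilde Y_t)\,\big|\,\sF_r\vee\sO\big].
\]
Put $t_k=\max(s,t-k\ve)$ and $d_k=M_{t_k}-M_{t_{k+1}}$, so that $h(\bx_t,\tilde Y_t)=M_s+\sum_kd_k$. The variable $M_{t_{k+1}}$ is an average of values of $\psi_{t_k}$. So \eqref{Y1} gives
\[
|d_k|\leq Ce^{-\gamma k}\big(1+|\tilde Y_{t_k}|+|\tilde Y_{t_{k+1}}|\big)=O(e^{-\gamma k}).
\]
For every bounded $\sO$-measurable $\xi$, the martingale property of $M$ under $\QQ$ gives
\[
\EE\big[\xi\,d_kL_{t_{k+1}}/L_t\big]=\EE_\QQ\big[\xi\,d_kL_{t_{k+1}}\big]=0.
\]
Since $\Phi$ is bounded, $1-L_r/L_t=O(\sqrt{t-r})$. Therefore
\[
\EE[d_k|\sO]=\EE\big[d_k(1-L_{t_{k+1}}/L_t)\,\big|\,\sO\big]=O\big(e^{-\gamma k}\sqrt{(k+1)\ve}\big),
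\]
and the sum over $k$ is $O(\sqrt\ve)$.

It remains to bound $M_s$. We compare with the fast process which has the constant slow path $\bx_t$ and the initial law $\mu^{\bx_t}$. For that process $h(\bx_t,\cdot)$ has mean zero. So \eqref{Y2} gives $|M_s|\leq C\delta_{s,t}(\bx)+Ce^{-\gamma(t-s)/\ve}(1+|Y_s|)$.
\end{proof}

A general Leray--Hopf solution might use the fast noise to choose among several continuations, and then $\sO=\sG_t$ need not satisfy the assumption of Lemma \ref{Lfil}. The next lemma shows that on most short intervals there is no choice to make. It is a stochastic form of Leray's argument on epochs of regularity.

\begin{lemma}\label{Lws}
Suppose that \eqref{LH2} holds from the time $s$. Let $0<\sigma\leq1$, $t=s+\sigma\leq T$, and let $\sO$ be generated by $\sG_s$ and $(Z_r)_{r\leq t}$. There are an event $\Gamma\in\sO$ and an $\sO$-measurable continuous path $\bx$ such that
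\[
X|_{[s,t]}=\bx\ \text{ on }\Gamma,\qquad\PP(\Gamma^c)\leq C\sqrt\sigma\,\big(1+\EE\|X_s\|_1^2\big).
\]
\end{lemma}

\begin{proof}
Let $z$ solve $dz=-\nu Az\,dr+d\zeta$, $z_s=0$. With $M=c\sigma^{-1/2}$, put
\[
N_r=\|X_s\|_1^2+\sup_{[s,r]}\|z\|_1^2+\int_s^r\|z\|_2^2,\qquad\tau=t\wedge\inf\{r\geq s:N_r\geq M\},\qquad\Gamma=\{N_t<M\}.
\]
By \textbf{A2}, $\EE N_t\leq C+\EE\|X_s\|_1^2$, which gives the bound on $\PP(\Gamma^c)$.

Consider $\partial_rv+\nu Av+B(v+z)=0$ with $v_s=X_s$, on the event $\{\tau>s\}$. Since $|B(u)|^2\leq C\|u\|_1^3\|u\|_2$, its Galerkin approximations satisfy
\[
\frac d{dr}\|v\|_1^2+\frac\nu2\|v\|_2^2\leq C\big(\|v\|_1^6+\|z\|_1^6\big)+\|z\|_2^2.
\]
As long as $r\leq\tau$ and $\|v\|_1^2\leq3M$, this gives $\|v_r\|_1^2\leq M+C\sigma M^3\leq2M$, provided $c$ is small. So the approximations converge to the unique strong solution $v$ on $[s,\tau]$. The process $\bx=v+z$ is adapted, and it is a measurable function of $X_s$ and $Z$.

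We apply It\^o's formula to $\langle X,\pi_\Lambda\bx\rangle$ on $[s,\tau]$ and let $\Lambda\to\infty$. This is allowed because $B(X)\in L^{4/3}(0,T;V')$ and $\bx$ is bounded in $V$. We obtain
\[
d\langle X,\bx\rangle=\big[-2\nu\langle A\bx,X\rangle-b(X,X,\bx)-b(\bx,\bx,X)+\Tr Q_1\big]dr+\langle X+\bx,d\zeta\rangle.
\]
We combine this with \eqref{LH2} and the energy equality for $\bx$. The terms containing $\zeta$ and $Q_1$ cancel, and $w=X-\bx$ satisfies
\[
|w_r|^2+2\nu\int_s^r\|w\|_1^2\leq2\int_s^r|b(w,\bx,w)|\leq2\nu\int_s^r\|w\|_1^2+C\int_s^r\|\bx\|_1^4|w|^2.
\]
So $X=\bx$ on $[s,\tau]$. On $\Gamma$ we have $\tau=t$. Outside $\Gamma$ we redefine $\bx$ to be zero.
\end{proof}

\subsection{The proof of Theorem \ref{T2}}

\textbf{Proof of (1).}
Put $\sigma=\gamma^{-1}\ve|\log\ve|$. We may assume that $\sigma\leq1\wedge T$, since otherwise the claim is trivial. For almost every $t\in[\sigma,T]$, Lemma \ref{Lws} applies with $s=t-\sigma$. For $r\in[s,t]$, the field $\sF_r\vee\sO$ is generated by $\sF_r$ and increments of $Z$ after $r$. Since $(Z,W^2)$ is an $(\sF_r)$-Wiener process under $\QQ$, the assumption of Lemma \ref{Lfil} holds.

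On $\Gamma$ we have $(X_t,Y_t)=(\bx_t,\tilde Y_t)$, and the fields $\sO\subset\sG_t$ have the same trace on $\Gamma$. Therefore $\hat h_t=\EE[h(\bx_t,\tilde Y_t)|\sO]$ on $\Gamma$. Outside $\Gamma$ we use that $h$ is bounded. This gives
\[
\EE|\hat h_t|^2\leq C\ve+C\,\EE\,\delta_{0,t}(X)^2+C\sqrt\sigma\,\big(1+\EE\|X_{t-\sigma}\|_1^2\big).
\]
By \eqref{delta} and Lemma \ref{Ltime}, $\int_0^T\EE|\hat h_t|^2dt\leq C\sqrt\sigma$. The claim follows from \eqref{Pin}.

\medskip
\textbf{Proof of (2).}
For an admissible solution, Lemma \ref{Lfil} applies with $s=0$, $\sO=\sG_t$ and $\bx=X$. Hence
\[
\EE|\hat h_t|^2\leq C\big(\ve+e^{-2\gamma t/\ve}+\EE\,\delta_{0,t}(X)^2\big).
\]
The claim follows from \eqref{delta} and \eqref{Pin}.

\medskip
\textbf{Proof of (3).}
Let $X$ be a Leray--Hopf solution of \eqref{av} under a measure $\PP_0$, driven by a Wiener process $\bar W$. Adjoin an independent Wiener process $W^2$, and put $Y_t=Y^X_{0,t}(y)$ and $h_t=h(X_t,Y_t)$. Let $\cE$ solve $d\cE=\cE\langle h_t,d\bar W_t\rangle$, $\cE_0=1$. Under $\PP=\cE_T\PP_0$, the pair $(X,Y)$ is a Leray--Hopf solution of \eqref{sys} with $W^1=\bar W-\int h_t\,dt$, because $\zeta$ is unchanged. For this solution,
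\[
\frac{d\QQ}{d\PP_0}=\frac{\cE_T}{L_T}=\exp\Big(-\int_0^T\langle\bar\Phi(X_t),d\bar W_t\rangle-\frac12\int_0^T|\bar\Phi(X_t)|^2dt\Big).
\]
This density is $\sG_T$-measurable. So $W^2$ remains independent of $\sG_T$ under $\QQ$, and the solution is admissible.

Put $\hat\cE_t=\EE_{\PP_0}[\cE_t|\sG_t]$. Integrating out $W^2$ in the equation for $\cE$ and using Bayes' formula, we get $d\hat\cE=\hat\cE\langle\hat h_t,d\bar W_t\rangle$. Thus $\hat\cE_T$ is the reciprocal of the density in \eqref{Pbar}, which means that $\bar\PP=\PP_0$ on $\sG_T$. The claim now follows from (2).

\medskip
\textbf{Proof of (4).}
Choose $j$ such that $\langle F,e_j\rangle$ is not almost everywhere constant. Put
\[
e=\frac{\sqrt{Q_1}e_j}{|\sqrt{Q_1}e_j|},\qquad\varphi=\langle h,e\rangle,\qquad\beta_t=\frac{\langle\zeta_t-t\bar F,e_j\rangle}{|\sqrt{Q_1}e_j|}.
\]
By \eqref{LH1}, $\beta$ is a fixed measurable function of the path of the velocity. For every solution of \eqref{av} it is a standard Brownian motion. For every solution of \eqref{sys} we have $\beta_t=\langle W^1_t,e\rangle+\int_0^t\varphi(Y_r)dr$, where $Y$ is independent of $W^1$.

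Let $\hat\varphi_t=\EE[\varphi(Y_t)|\beta_r,r\leq t]$, $\hat\beta=\beta-\int\hat\varphi\,dt$ and $J=\int_0^T\hat\varphi\,d\hat\beta$. As in \eqref{Pbar}, the $\beta$-measurable density $N=\exp(-J-\frac12\int_0^T\hat\varphi^2)$ turns $\beta$ into a Brownian motion. Hence
\[
\TV(X^\ve,\bar X)\geq\tfrac12\EE|N-1|.
\]
Since $\beta$ is adapted to the filtration of $Z$, Lemma \ref{Lfil} applies with $s=0$ and $\bx=0$. It gives $\hat\varphi_t=O(\sqrt\ve+e^{-\gamma t/\ve})$. So $\int_0^T\hat\varphi^2=O(\ve)$, $J=O(\sqrt\ve)$ and $N-1=-J+O(\ve)$.

For the lower bound on $J$, note that the stationary covariance function of $\varphi$ along \eqref{frozen} is continuous and positive at $0$. By \eqref{Y2} there are therefore $\eta,c>0$ such that, for small $\ve$ and $t\in[T/2,T]$,
\[
\EE\big[\hat\varphi_t(\beta_t-\beta_{t-\eta\ve})\big]=\int_{t-\eta\ve}^t\EE[\varphi(Y_t)\varphi(Y_r)]dr\geq c\ve.
\]
As $\EE(\beta_t-\beta_{t-\eta\ve})^2\leq C\ve$, we get $\EE\hat\varphi_t^2\geq c\ve$, and so $\EE J^2\geq c\ve$. By H\"older's inequality, $\EE|J|\geq(\EE J^2)^{3/2}(\EE J^4)^{-1/2}\geq c\sqrt\ve$. This proves (4).\qed

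\section{Appendix}

Let $d=3$, assume \textbf{A5}, and fix $\ve$. Let $(X^m,Y^m)$ solve \eqref{sys} with the slow equation and its initial value projected by $\pi_{\lambda_m}$.

\begin{proposition}\label{Gal}
The laws of $X^m$ are tight in $L^2(0,T;H)\cap C([0,T];V')$. Every limit point is the law of an admissible Leray--Hopf solution of \eqref{sys}. In particular, both \eqref{sys} and \eqref{av} have Leray--Hopf solutions.
\end{proposition}

\begin{proof}
Since $F$ is bounded, the energy identity bounds all moments of $\sup|X^m|^2+\int_0^T\|X^m\|_1^2$, and tightness follows as in \cite{FG}. By Skorokhod's theorem we may assume, along a subsequence, that $X^m$ and the driving processes $(W^{1,m},W^{2,m})$ converge almost surely to $X$ and $(W^1,W^2)$. The latter is a Wiener process for the filtration generated by the limits.

Put $Y_t=Y^X_{0,t}(y)$. By \eqref{Y2} and the continuous dependence of the fast equation on its stochastic convolution, $Y^m_t\to Y_t$ in probability. So $\Phi(X^m,Y^m)\to\Phi(X,Y)$ and $X^m\to X$ in $L^2(\Omega\times(0,T);H)$. The stochastic integrals of these processes then converge in probability (see \cite[Lemma 2.1]{DGT}), and \eqref{LH1} follows as in \cite{FG}. Along a further subsequence, $X^m_s\to X_s$ in $L^2(\Omega;H)$ for $s=0$ and for almost every $s$. For such $s$, the energy identity and weak lower semicontinuity give \eqref{LH2}.

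Define $Z^m$ and $L^m$ by \eqref{ZL}. The process $X^m$ solves a finite-dimensional equation driven by $\sqrt{Q_1}Z^m$, so it is a function of $Z^m$. Under $(L^m_T)^{-1}\PP$, the processes $Z^m$ and $W^{2,m}$ are independent. Hence, for bounded continuous $\varphi$ and $\psi$,
\[
\EE\big[(L^m_T)^{-1}\varphi(X^m,Z^m)\psi(W^{2,m})\big]=\EE\big[(L^m_T)^{-1}\varphi(X^m,Z^m)\big]\,\EE\psi(W^{2,m}).
\]
The densities $(L^m_T)^{-1}$ converge in probability and are bounded in $L^2$. So this identity passes to the limit, and the solution is admissible. A solution of \eqref{av} is then given by \eqref{Pbar}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} S. R. Anugu and V. S. Borkar, Strong and weak quantitative estimates in slow-fast diffusions using filtering techniques, arXiv:2505.07093.

\bibitem{B1} C.-E. Br\'ehier, Strong and weak orders in averaging for SPDEs, \emph{Stochastic Process. Appl.} 122 (2012), 2553--2593.

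\bibitem{B2} C.-E. Br\'ehier, Orders of convergence in the averaging principle for SPDEs: the case of a stochastically forced slow component, \emph{Stochastic Process. Appl.} 130 (2020), 3325--3368.

\bibitem{BKS} O. Butkovsky, A. Kulik and M. Scheutzow, Generalized couplings and ergodic rates for SPDEs and other Markov models, \emph{Ann. Appl. Probab.} 30 (2020), 1--39.

\bibitem{CF} S. Cerrai and M. Freidlin, Averaging principle for a class of stochastic reaction-diffusion equations, \emph{Probab. Theory Related Fields} 144 (2009), 137--177.

\bibitem{CDK} A. Cheskidov, M. Dai and L. Kavlie, Determining modes for the 3D Navier--Stokes equations, \emph{Phys. D} 374--375 (2018), 1--9.

\bibitem{CTV} P. Constantin, A. Tarfulea and V. Vicol, Long time dynamics of forced critical SQG, \emph{Comm. Math. Phys.} 335 (2015), 93--141.

\bibitem{CDGOS} D. Crisan, P. Dobson, B. Goddard, M. Ottobre and I. Souttar, Poisson equations with locally-Lipschitz coefficients and uniform in time averaging for stochastic differential equations via strong exponential stability, arXiv:2204.02679.

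\bibitem{DGT} A. Debussche, N. Glatt-Holtz and R. Temam, Local martingale and pathwise solutions for an abstract fluids model, \emph{Phys. D} 240 (2011), 1123--1144.

\bibitem{DP} A. Debussche and U. Pappalettera, Second order perturbation theory of two-scale systems in fluid dynamics, arXiv:2206.07775.

\bibitem{DSXZ} Z. Dong, X. Sun, H. Xiao and J. Zhai, Averaging principle for one dimensional stochastic Burgers equation, \emph{J. Differential Equations} 265 (2018), 4749--4797.

\bibitem{EMS} W. E, J. C. Mattingly and Ya. Sinai, Gibbsian dynamics and ergodicity for the stochastically forced Navier--Stokes equation, \emph{Comm. Math. Phys.} 224 (2001), 83--106.

\bibitem{FG} F. Flandoli and D. Gatarek, Martingale and stationary solutions for stochastic Navier--Stokes equations, \emph{Probab. Theory Related Fields} 102 (1995), 367--391.

\bibitem{FP} C. Foias and G. Prodi, Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2, \emph{Rend. Sem. Mat. Univ. Padova} 39 (1967), 1--34.

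\bibitem{FM} D. Fujiwara and H. Morimoto, An $L_r$-theorem of the Helmholtz decomposition of vector fields, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 24 (1977), 685--700.

\bibitem{GS} P. Gao and X. Sun, Optimal convergence order for multi-scale stochastic Burgers equation, \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 13 (2025), 421--464; arXiv:2204.03283.

\bibitem{GSX} Y. Ge, X. Sun and Y. Xie, Optimal convergence rates in the averaging principle for slow-fast SPDEs driven by multiplicative noise, arXiv:2101.09076.

\bibitem{G1} Y. Giga, Analyticity of the semigroup generated by the Stokes operator in $L_r$ spaces, \emph{Math. Z.} 178 (1981), 297--329.

\bibitem{G2} Y. Giga, Domains of fractional powers of the Stokes operator in $L_r$ spaces, \emph{Arch. Rational Mech. Anal.} 89 (1985), 251--265.

\bibitem{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, \emph{Probab. Theory Related Fields} 149 (2011), 223--259.

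\bibitem{HNS} C. Hartmann, L. Neureither and U. Sharma, Coarse-graining of non-reversible stochastic differential equations: quantitative results and connections to averaging, arXiv:1911.06081.

\bibitem{K} R. Z. Khasminskii, On the principle of averaging the It\^o's stochastic differential equations, \emph{Kybernetika} 4 (1968), 260--279.

\bibitem{KLS} M. L. Kleptsina, R. Sh. Liptser and A. P. Serebrovski, Nonlinear filtering problem with contamination, \emph{Ann. Appl. Probab.} 7 (1997), 917--934.

\bibitem{KUZ} I. Kukavica, K. U\u{g}urlu and M. Ziane, On the Galerkin approximation and strong norm bounds for the stochastic Navier--Stokes equations with multiplicative noise, arXiv:1806.01498.

\bibitem{KV} I. Kukavica and V. Vicol, On moments for strong solutions of the 2D stochastic Navier--Stokes equations in a bounded domain, \emph{Asymptot. Anal.} 90 (2014), 189--206.

\bibitem{KS} S. Kuksin and A. Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.

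\bibitem{LSXZ} S. Li, X. Sun, Y. Xie and Y. Zhao, Averaging principle for two dimensional stochastic Navier--Stokes equations, arXiv:1810.02282.

\bibitem{LRSX} W. Liu, M. R\"ockner, X. Sun and Y. Xie, Strong averaging principle for slow-fast stochastic partial differential equations with locally monotone coefficients, arXiv:1907.03260.

\bibitem{LT} E. Luongo and F. Triggiano, Averaging dynamics and Wong--Zakai approximations for a fast-slow Navier--Stokes system driven by fractional Brownian motion, arXiv:2602.08680.

\bibitem{T} R. Temam, \emph{Navier--Stokes Equations: Theory and Numerical Analysis}, AMS Chelsea, 2001.

\end{thebibliography}

\end{document}
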